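\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\MO}{MO}
\DeclareMathOperator{\dist}{dist}

\title[Doubling in every base]{Doubling in every base: thin sets, sharp thresholds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

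\begin{abstract}
We construct a measure which is $n$-adic doubling for every $n\ge2$ and is carried by a set that is null for all doubling measures. Earlier non-doubling examples with several independent bases were equivalent to Lebesgue measure. For an arbitrary set of bases, we then determine exactly how fast the mass ratios of siblings must tend to $1$ in order to force doubling, and in order to force equivalence with a doubling measure. When all bases are used, the two critical rates at scale $t$ are $1/\log(1/t)$ and $1/\log\log(1/t)$. We give applications to null sets, BMO and weights.
\end{abstract}

\maketitle

\section{Introduction}

How close to a doubling measure must a measure be if it is $n$-adic doubling for every $n$? (Definitions are in Section \ref{first}.) This question, together with its versions for BMO and for the Muckenhoupt and reverse H\"older classes, can be viewed as asking for a \emph{Hasse principle} in harmonic analysis \cite{AH}. We work on $[0,1)$, since on the line the origin is an endpoint in every base and gives rise to trivial examples.

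The subject starts with unpublished work of Jones on BMO, described in \cite{Krantz}. Boylan, Mills and Ward \cite{BMW} found a non-doubling measure that is dyadic and triadic doubling. Anderson and Hu \cite{AH} treated prime bases, and Anderson, Travesset and Veltri \cite{ATV} treated two coprime bases. Anderson, Bellah, Markman, Pollard and Zeitlin \cite{ABMPZ} then allowed any finite list of bases. The strongest result of this kind that we know is due to Anderson, Phillips, Rudenko and You \cite{APRY}. They obtained a non-doubling measure that is $n$-adic doubling for all $n$, and showed that the $n$-adic constants can grow arbitrarily slowly but cannot be bounded. All of these measures have a positive density, so each is equivalent to a doubling measure, namely Lebesgue measure.

For a single base, much more can go wrong. A set is called \emph{thin} if it is null for every doubling measure. Wu showed that a dyadic doubling measure can charge a thin set (\cite{Wu93}, see also \cite{KW}), and that two multiplicatively independent bases have different null sets (\cite{Wu98}, see also \cite{AH2}). Our first contribution is that such behavior survives when doubling is imposed in all bases at once, even with the smallest possible constants.

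\begin{thm}\label{main}
Let $\Lambda_n>1$ for $n\ge2$, with $\Lambda_n\to\infty$. There are a probability measure $\mu$ on $[0,1)$ and a thin Borel set $E$ such that $\mu(E)=1$ and $\mu$ is $n$-adic doubling with constant $\Lambda_n$ for every $n\ge2$.

More generally, for any nonempty set $S$ of bases there are $\mu$ and $E$ with $\mu(E)=1$ such that:
\begin{enumerate}
\item $\mu$ is $n$-adic doubling with constant $\Lambda_n$ for every $n\in S$;
\item $E$ is thin, and $\nu(E)=0$ whenever $\nu$ is $m$-adic doubling for some base $m$ that is multiplicatively independent of every member of $S$.
\end{enumerate}
\end{thm}

Thus $\mu$ is singular to every doubling measure, and no change of density can make it doubling. None of the conditions on $\Lambda_n$ or $m$ can be removed (Remark \ref{necessary}).

One may hope to recover doubling by asking that the mass ratios of siblings tend to $1$ at small scales. Our second contribution finds the exact rate that is needed, for every set of bases. A \emph{gauge} is a positive nondecreasing function $\omega$ on $(0,1]$ such that $\omega(t)/t$ is nonincreasing. Let $\cB(S,\omega)$ be the class of probability measures $\mu$ on $[0,1)$ such that for each $n\in S$ there is a constant $C_n$ with
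\[
\mu(J)\le \big(1+C_n\,\omega(|I|)\big)\,\mu(J')
\]
for all children $J,J'$ of every $n$-adic interval $I$. For $\omega\equiv1$ this just says that $\mu$ is $n$-adic doubling for all $n\in S$.

\begin{thm}\label{thresholds}
Let $S$ be a nonempty set of bases, finite or infinite, and let $\omega$ be a gauge.
\begin{enumerate}
\item If $\gcd S=1$, then every measure in $\cB(S,\omega)$ is doubling if and only if
\[
\omega(t)=O\big(1/\log(1/t)\big)\quad\text{as }t\to0 .
\]
\item If $\gcd S>1$, then every measure in $\cB(S,\omega)$ is doubling if and only if $\int_0^1\omega(t)\,dt/t<\infty$.
\item Every measure in $\cB(S,\omega)$ is equivalent to a doubling measure if and only if
\[
\omega(t)=O\big(1/\log\log(1/t)\big)\quad\text{as }t\to0 .
\]
If this condition fails, some measure in $\cB(S,\omega)$ is carried by a set $E$ as in Theorem \ref{main}(2).
\end{enumerate}
\end{thm}

In particular, the threshold in (3) is the same for one base as for all bases together.

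As in the earlier papers, doubling is broken at points where the grids of many bases nearly coincide. To reach a thin set, such points must be found throughout $[0,1)$ and at many scales. To reach the threshold in (3), the number of generations between two useful scales must be polynomial in the reciprocal of the accuracy. The natural tool would be the rational independence of numbers $1/\log n$, which is open and is discussed in \cite{ABMPZ} in connection with Schanuel's conjecture. We avoid it by combining the simultaneous approximation of powers used in \cite{ABMPZ} with a Vandermonde argument.

Our third contribution is a set of applications. The function and weight classes are defined in Section \ref{applications}.

\begin{thm}\label{app}
\begin{enumerate}
\item Let $S_1,S_2,\dots$ be nonempty sets of bases. There is a thin Borel set $E$ with the following property for every nonempty set $T$ of bases. Some measure that is $n$-adic doubling for all $n\in T$ charges $E$ if and only if there is a $j$ such that each member of $T$ is multiplicatively dependent on a member of $S_j$.
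\item Let $S$ and $\omega$ be as in Theorem \ref{thresholds}. The inclusion $\bigcap_{n\in S}BMO_{n,\omega}\subseteq BMO$ holds if and only if $\omega$ satisfies the condition in part (1) or (2) of that theorem, according as $\gcd S=1$ or $\gcd S>1$.
\item If that condition fails, then $\cB(S,\omega)$ contains a non-doubling measure whose density lies in $A_p^n\cap RH_r^n$ for all $n\in S$ and all $1<p,r<\infty$.
\end{enumerate}
\end{thm}

Section \ref{first} introduces our re-weighting and proves parts (1) and (2) of Theorem \ref{thresholds}. Section \ref{second} contains the main construction, proves Theorem \ref{main} and Theorem \ref{thresholds}(3), and returns to the Hasse principle. Theorem \ref{app} is proved in Section \ref{applications}. The appendix contains the form of Kronecker's theorem that we use. No familiarity with the earlier constructions is assumed.

\section{A smooth re-weighting and the threshold for doubling}\label{first}

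We begin with notation. A \emph{base} is an integer $n\ge2$, and its \emph{powers} are $1,n,n^2,\dots$. Two bases $m,n$ are (multiplicatively) \emph{dependent} if $\log m/\log n\in\QQ$, and \emph{independent} otherwise. Unless stated otherwise, intervals are half-open subintervals $[a,a')$ of $[0,1)$, and measures are Borel probability measures on $[0,1)$. Two measures are \emph{equivalent} if they have the same null sets. We write $\|x\|$ for the distance from $x$ to $\ZZ$, and
\[
\av fI=\frac1{|I|}\int_If,\qquad \MO(f,I)=\av{|f-\av fI|}{I}.
\]

\begin{defn}
A measure $\mu$ is \emph{doubling} with constant $K$ if $\mu(I)\le K\mu(I')$ for all adjacent intervals $I,I'$ of equal length.
\end{defn}

\begin{defn}
For $l\ge0$, let $\cD_l(n)$ consist of the intervals $[jn^{-l},(j+1)n^{-l})$ with $0\le j<n^l$. These are the \emph{$n$-adic intervals of level $l$}. The \emph{children} of $I\in\cD_l(n)$ are the members of $\cD_{l+1}(n)$ that it contains, numbered from left to right. A measure $\mu$ is \emph{$n$-adic doubling} with constant $K$ if $\mu(J)\le K\mu(J')$ whenever $J,J'$ are children of the same $n$-adic interval.
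\end{defn}

If $\mu$ gives positive mass to all intervals and $I$ is $n$-adic, put
\[
\Delta_n(\mu,I)=\max\Big\{\log\frac{\mu(J)}{\mu(J')}: J,J'\text{ children of }I\Big\}.
\]
For a positive function $f$ we define $\Delta_n(f,I)$ in the same way, using $f\,dx$. Since gauges are bounded, $\mu\in\cB(S,\omega)$ if and only if $\Delta_n(\mu,I)=O_n(\omega(|I|))$ for each $n\in S$.

We record some simple facts. The density $\mu(I)/|I|$ of a parent is the mean of the densities of its children. So for $n$-adic intervals $J\subseteq P$,
\begin{equation}\label{chain}
\Big|\log\frac{\mu(J)}{|J|}-\log\frac{\mu(P)}{|P|}\Big|\le\sum_{\substack{I\ n\text{-adic}\\ J\subsetneq I\subseteq P}}\Delta_n(\mu,I).
\end{equation}
If $J,J'$ are children of an $n$-adic interval $I$, and $\mu$ is $n$-adic doubling with constant $K$, then
\begin{equation}\label{child}
\mu(J)\le\frac K{K+1}\,\mu(I),\qquad |\av fJ-\av f{J'}|\le n\MO(f,I).
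\end{equation}
Every gauge satisfies
\begin{equation}\label{gauge}
\min(1,s/t)\le\omega(s)/\omega(t)\qquad(0<s,t\le1).
\end{equation}
Finally, we will use Dirichlet's theorem: for real $\alpha_1,\dots,\alpha_d$ and an integer $T\ge1$, there is an integer $1\le s\le T^d$ with $\|s\alpha_i\|\le1/T$ for all $i$.

\subsection{Description of the re-weighting}
The re-weighting of \cite{BMW} and \cite{AH} builds up an imbalance at a point over many generations and then undoes it. We use a smooth, one-sided version of that idea. A function which changes slowly on a logarithmic scale around an $n$-adic endpoint has small oscillation on all $n$-adic intervals. The next definition and lemma make this precise.

\begin{defn}
A function $g\in C^1[0,1]$ is \emph{$(n,\eta)$-adapted} if there is a level $l$ such that every $P=[a,a')\in\cD_l(n)$ satisfies
\[
\int_Pg=0\qquad\text{and}\qquad|g'(x)|\le\frac\eta{x-a}\quad(a<x<a').
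\]
\end{defn}

\begin{lemma}\label{adapted}
If $g$ is $(n,\eta)$-adapted, then $\MO(g,I)\le2\eta$ for every $n$-adic interval $I$.
\end{lemma}

\begin{proof}
Suppose first that $I=[c,d)$ lies in a member of $\cD_l(n)$. Then $|g'(x)|\le\eta/(x-c)$ on $(c,d)$, so
\[
|g(x)-g(d)|\le\eta\log\frac{d-c}{x-c}.
\]
The right side has mean $\eta$ on $I$, which gives $\MO(g,I)\le2\eta$. Otherwise $I$ is a union of members $P$ of $\cD_l(n)$. Then $\av gI=\av gP=0$, so $\MO(g,I)$ is the mean of the numbers $\MO(g,P)$.
\end{proof}

Fix a smooth function $\tau:\RR\to[0,1]$ supported in $[-1,1]$ with $\tau(0)=1$, and a constant $\kappa\ge1$ with $|\tau'|+|\tau''|\le\kappa$. For a \emph{depth} $D\ge\kappa$, let $\psi(u)=0$ for $u\le0$ and
\[
\psi(u)=\frac d{du}\Big[u\,\tau\Big(\frac{\log u}D\Big)\Big]=\tau\Big(\frac{\log u}D\Big)+\frac1D\tau'\Big(\frac{\log u}D\Big)\qquad(u>0).
\]
Then $\psi$ is smooth and supported in $[e^{-D},e^D]$, and
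\begin{equation}\label{psi}
\int_\RR\psi=0,\qquad\int_0^1\psi=1,\qquad-\frac\kappa D\le\psi\le2,\qquad|\psi'(u)|\le\frac\kappa{Du}.
\end{equation}

\begin{lemma}\label{bumps}
Let $F$ be a nonempty finite set of bases and $\rho>0$. Let $X\subset[\rho,1-\rho]$ be a set whose points are at least $2\rho$ apart. Suppose that each $n\in F$ has a power $q_n$ with
\begin{equation}\label{close}
q_n\rho\le e^{-D}/4\qquad\text{and}\qquad\dist(x,q_n^{-1}\ZZ)\le e^{-D}\rho\quad(x\in X).
\end{equation}
Put $g(y)=\sum_{x\in X}\psi((y-x)/\rho)$. Then $g$ is $(n,2\kappa/D)$-adapted for all $n\in F$, and
\[
-\frac\kappa D\le g\le2,\qquad|g'|\le\frac{\kappa e^D}{D\rho}.
\]
For each $x\in X$, the function $g$ vanishes on $[x-\rho,x)$ and has mean $1$ on $[x,x+\rho)$.
\end{lemma}

\begin{proof}
Fix $n\in F$, and let $a(x)$ be the point of $q_n^{-1}\ZZ$ nearest to $x\in X$. The points $a(x)$ are distinct and lie in $(0,1)$. Hence points of $X$ are in fact at least $(4e^D-2)\rho$ apart, and the intervals $[x-\rho,x+e^D\rho]$ are disjoint. By \eqref{psi}, this gives every claim except adaptedness.

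The term indexed by $x$ has integral zero and is supported in
\[
[x+e^{-D}\rho,\,x+e^D\rho]\subset[a(x),\,a(x)+1/q_n).
\]
For $y$ in its support we have $y-a(x)\le2(y-x)$ and $|g'(y)|\le\kappa/(D(y-x))$. So $g$ is $(n,2\kappa/D)$-adapted, using the $n$-adic intervals of length $1/q_n$.
\end{proof}

\subsection{Non-doubling examples}

\begin{prop}\label{weight}
Suppose that either $\limsup_{t\to0}\omega(t)\log(1/t)=\infty$, or else $\gcd S>1$ and $\int_0^1\omega(t)\,dt/t=\infty$. Then there is an integrable function $w\ge1/2$ on $[0,1)$ such that:
\begin{enumerate}
\item for each $n\in S$, we have $\MO(w,I)=O_n(\omega(|I|))$ over all $n$-adic intervals $I$;
\item there are adjacent intervals $B_k,A_k$ of equal length with $w=1$ on $B_k$ and $\av w{A_k}\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the first case. Given $k\ge2$ and $D\ge2\kappa k$, put
\[
T=\lceil4ke^{2D}\rceil,\qquad\rho=\frac{e^{-D}}{4T^k}.
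\]
For $2\le n\le k$, let $q_n$ be the largest power of $n$ not exceeding $T^k$. Dirichlet's theorem gives $1\le s\le T^{k-1}$ such that $x=s/T^k$ satisfies $\|q_nx\|\le1/T$ for all these $n$. Then
\[
\dist(x,q_n^{-1}\ZZ)\le k/T^{k+1}\le e^{-D}\rho ,
\]
so Lemma \ref{bumps} applies with $X=\{x\}$. Call the resulting function $g_k$, and put $B_k=[x-\rho,x)$ and $A_k=[x,x+\rho)$.

We have $e^{-D}\rho\ge e^{-C_kD}$ with $C_k$ depending only on $k$. Choose $D$ so that $t=e^{-C_kD}$ satisfies $\omega(t)\log(1/t)\ge4\kappa C_kk2^k$. By hypothesis, arbitrarily large $D$ qualify. If $n\le k$ and $I$ is $n$-adic, then Lemma \ref{adapted}, the bound on $g_k'$ and \eqref{gauge} give
\[
\MO(kg_k,I)\le\frac{4\kappa k}D\min(1,|I|/t)\le\frac{4\kappa k}{D\,\omega(t)}\,\omega(|I|)\le2^{-k}\omega(|I|).
\]
The closed interval $[x-\rho,x+e^D\rho]$ lies in $(0,2/T)$. Choosing the successive depths large enough, we make these intervals disjoint for different $k$. Now put $w=1+\sum_{k\ge2}kg_k$. Then $w\ge1/2$, and $w$ is integrable because $\int k|g_k|\le4k/T\le e^{-4k}$. Property (2) holds with $\av w{A_k}=1+k$. For a fixed $n$, each of the finitely many terms with $k<n$ is Lipschitz, so its mean oscillation is $O(|I|)=O(\omega(|I|))$. This proves (1), in fact for every base.

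In the second case let $x_0=1/\gcd S$. Put $w(x)=1$ for $x\le x_0$, and
\[
w(x)=1+\int_{x-x_0}^1\omega(t)\,\frac{dt}t\qquad(x>x_0).
\]
This function is integrable and tends to $\infty$ as $x\downarrow x_0$, so (2) holds. If $n\in S$, every $n$-adic interval other than $[0,1)$ lies on one side of $x_0$. If $I=[c,d)$ with $c\ge x_0$, then
\[
|w'(x)|=\frac{\omega(x-x_0)}{x-x_0}\le\frac{\omega(x-c)}{x-c}\le\frac{\omega(|I|)}{x-c}\qquad(c<x<d).
\]
As in Lemma \ref{adapted}, it follows that $\MO(w,I)\le2\omega(|I|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thresholds}(1) and (2)}
For the converse direction we use the fact that, when $\gcd S=1$, the grids cannot all be too close to one another.

\begin{lemma}\label{cover}
Suppose that either $\int_0^1\omega(t)\,dt/t<\infty$, or else $\gcd S=1$ and $\omega(t)=O(1/\log(1/t))$. Then there are a finite set $F\subseteq S$ and a constant $C$ such that every interval $I$ is contained in an $n$-adic interval $P$, for some $n\in F$, with
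\[
\sum_{l:\ |I|/4\le n^{-l}\le|P|}\omega(n^{-l})\le C.
\]
\end{lemma}

\begin{proof}
In the first case take any one $n\in S$ and $P=[0,1)$. In the second case choose a finite $F\subseteq S$ with $\gcd F=1$. For $n\in F$, let $q_n$ be the largest power of $n$ not exceeding $|I|^{-1/2}$.

Suppose that the interior of $I$ contains a point of $q_n^{-1}\ZZ$ for every $n\in F$. The points belonging to $n$ and $n'$ differ by less than $|I|\le1/(q_nq_{n'})$, so they coincide. The denominator of the common point divides every $q_n$, so this point is an integer. That is impossible in $(0,1)$.

Hence for some $n\in F$ the interval $I$ lies in an $n$-adic interval $P$ of length $1/q_n<n|I|^{1/2}$. The sum has $O(\log(e/|I|))$ terms, and each is at most $n\,\omega(|I|^{1/2})=O(1/\log(e/|I|))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thresholds}(1) and (2)]
Suppose that the stated condition on $\omega$ holds, and let $\mu\in\cB(S,\omega)$. Given an interval $I$, take $n$ and $P$ from Lemma \ref{cover}, and let $l$ be least with $n^{-l}\le|I|/4$. By \eqref{chain}, all members of $\cD_l(n)$ inside $P$ have comparable mass, with a constant independent of $I$. Each half of $I$ contains one of them, and $I$ is covered by at most $4n+2$ of them. So the two halves of $I$ have comparable mass, and $\mu$ is doubling.

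If the condition fails, take $w$ from Proposition \ref{weight}. By \eqref{child} and the bound $w\ge1/2$, the normalization of $w\,dx$ belongs to $\cB(S,\omega)$. The pairs $B_k,A_k$ show that it is not doubling.
\end{proof}

\section{A measure carried by a thin set: number theory, products, and a martingale test}\label{second}

We first outline the construction. Fix a finite set $F$ of bases and a base $m$ independent of each of them. We find many points that are very close to the grids of all $n\in F$ but separate two $m$-adic siblings, and we place a copy of $\psi$ at each one. This gives a \emph{layer}, which favors one sibling over the other. Next we multiply many layers at separated scales, as in a Riesz product. A typical point of the product visits the favored siblings much more often than the others. This cannot happen for a measure that gives comparable mass to the two siblings. Finally we repeat the procedure with larger and larger sets $F$.

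\subsection{Selecting the points}
The following lemma removes all small linear relations between powers of independent bases, at the cost of a number of generations that is polynomial in $H$.

\begin{lemma}\label{relations}
Let $b_1,\dots,b_k$ be pairwise independent bases with maximum $b$, and let $H\ge1$ be an integer. Put
\[
R=k(2H+1)^k,\qquad U=b^{R^{k+1}}.
\]
For any $v_1,\dots,v_k>0$ there are powers $u_i\le U$ of $b_i$, with $u_i\le b^2u_j$ for all $i,j$, such that
\begin{equation}\label{norelation}
\Big|\sum_{i=1}^kc_iu_iv_i\Big|\ge\frac{\min_iv_i}{k!\,U^{k-1}}
\end{equation}
for every nonzero $c\in\ZZ^k$ with $\max_i|c_i|\le H$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are integers $1\le s\le R^k$ and $a_i\ge1$ with
\[
\Big|s\,\frac{\log b}{\log b_i}-a_i\Big|\le\frac1R .
\]
The integers $p_i=b_i^{a_i}$ are distinct, by independence. For $0\le r<R$ we have
\[
b^{rs-1}\le p_i^r\le b^{rs+1}\le U.
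\]
We will take $u_i=p_i^r$ for a suitable $r$ in this range.

Let $r_1,\dots,r_k$ be distinct integers in $[0,R)$. By Descartes' rule of signs, a nonzero real polynomial with at most $k$ terms has fewer than $k$ positive roots. So the matrix $(p_i^{r_j})$ is invertible. Its determinant is an integer, and therefore the entries of its inverse are at most $(k-1)!\,U^{k-1}$ in absolute value. For nonzero $c\in\ZZ^k$ this gives
\[
\min_iv_i\le\max_i|c_iv_i|\le k!\,U^{k-1}\max_j\Big|\sum_ic_iv_ip_i^{r_j}\Big|.
\]
Thus each $c$ violates \eqref{norelation} for at most $k-1$ values of $r$. There are fewer than $(2H+1)^k$ vectors $c$ to consider, so some $r<R$ works for all of them.
\end{proof}

\begin{prop}[One layer]\label{layer}
Let $F$ be a nonempty finite set of bases, and let $m$ be a base independent of each of them. There is a constant $C_0=C_0(F,m)\ge1$ with the following property. For every $D\ge\kappa$ and every level $l_0$, there are a level $l$ with $l_0<l\le l_0+e^{C_0D}$, a family $\cQ\subseteq\cD_{l-1}(m)$, and a function $g\in C^1[0,1]$ such that:
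\begin{enumerate}
\item $-\kappa/D\le g\le2$, $|g'|\le e^Dm^l$, and $g$ is $(n,2\kappa/D)$-adapted for all $n\in F$;
\item for each $Q\in\cQ$, the function $g$ vanishes on the first child of $Q$ and has mean $1$ on the second;
\item if $A$ is the union of these second children, then every $P\in\cD_{l_0}(m)$ satisfies
\[
\int_Pg=0\qquad\text{and}\qquad|A\cap P|\ge e^{-C_0D}|P|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
An $(n^a,\eta)$-adapted function is $(n,\eta)$-adapted. So we may replace each class of mutually dependent members of $F$ by one base that is a power of all of them. Then $F\cup\{m\}$ is pairwise independent. Let $k$ be its size and $b$ its maximum, and put
\[
\theta=\frac{e^{-2D}}{8b^6},\qquad H=\lceil k/\theta^2\rceil,\qquad Y=8(2H+1)^k\,k!\,U^{k-1},
\]
with $R$ and $U$ as in Lemma \ref{relations}.

Let $v_m$ be the least power of $m$ with $v_m\ge4b^3e^DYm^{l_0}$. For $n\in F$, let $v_n$ be the largest power of $n$ with $v_n\le v_m/(4b^2e^D)$. All these numbers are at least $Ym^{l_0}$. Apply Lemma \ref{relations}, and put $q_n=u_nv_n$ for $n\in F\cup\{m\}$. Then $q_n$ is a power of $n$,
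\begin{equation}\label{sizes}
\frac{q_m}{4b^5e^D}\le q_n\le\frac{q_m}{4e^D}\qquad(n\in F),
\end{equation}
and for integers $|c_n|\le H$, not all zero,
\begin{equation}\label{gap}
\Big|\sum_{n\in F\cup\{m\}}c_nq_n\Big|\ge8(2H+1)^km^{l_0}.
\end{equation}
Define $l$ by $q_m=m^{l-1}$, and put $\rho=m^{-l}$. Then $l>l_0$ and $m^{l-l_0}\le4b^5e^DYU$. The logarithm of the last quantity is $O(R^{k+1})$, and $R\le e^{O(D)}$, with constants depending only on $F$ and $m$. So we can choose $C_0$ such that $l-l_0\le e^{C_0D}$ and $4H^k\le e^{C_0D}$.

For $P\in\cD_{l_0}(m)$, let $\Gamma_P$ be the set of $y$ in the left half of $P$ such that
\[
\|q_my-1/m\|<\theta\qquad\text{and}\qquad\|q_ny\|<\theta\quad(n\in F).
\]
By \eqref{gap} and Lemma \ref{kronecker}, we have $|\Gamma_P|\ge|P|/(4H^k)$.

Each $y\in\Gamma_P$ is within $\theta/q_m$ of a point $x=(j+1/m)/q_m$ with $j\in\ZZ$. Since $\theta<1/m$, both $x$ and $y$ lie in $Q=[j/q_m,(j+1)/q_m)$, and so $Q\subseteq P$. The first two children of $Q$ are $[x-\rho,x)$ and $[x,x+\rho)$. Let $X$ and $\cQ$ consist of all the points $x$ and intervals $Q$ obtained in this way. Points of $X$ lie in $[\rho,1-\rho]$ and are at least $m\rho$ apart. By \eqref{sizes}, for $n\in F$ we have $q_n\rho\le e^{-D}/4$ and
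\[
\dist(x,q_n^{-1}\ZZ)\le\frac\theta{q_m}+\frac\theta{q_n}\le\frac{8b^5e^D\theta}{q_m}\le e^{-D}\rho.
\]
Lemma \ref{bumps} now gives a function $g$ satisfying (1) and (2).

The copy of $\psi$ placed at $x$ is supported in $[x,\,y+2e^D/q_m]$. This lies in $P$, because $y$ is in the left half of $P$ and $2e^D/q_m<|P|/2$. Hence $\int_Pg=0$. Finally, each $x$ accounts for a part of $\Gamma_P$ of length at most $2\theta/q_m\le\rho$. Therefore $|A\cap P|\ge|\Gamma_P|\ge e^{-C_0D}|P|$.
\end{proof}

\subsection{Multiplying the layers}
For $K\ge1$, let $\cM(m,K)$ be the class of measures $\nu$ for which the second child of every $m$-adic interval has at most $K$ times the mass of the first child. This class contains every measure that is doubling with constant $K$, and every measure that is $m$-adic doubling with constant $K$.

\begin{prop}[One stage]\label{stage}
Let $F,m,C_0$ be as in Proposition \ref{layer}, and let $K\ge1$. There is a constant $C_1=C_1(F,K)$ with the following property. Let $f\in C^1[0,1]$ be positive and let $0<\eps<1$. Suppose that $D$ is sufficiently large in terms of $F,m,K,f,\eps$, and put $N=\lceil e^{2C_0D}\rceil$. Then for every integer $G\ge N$ there are a positive $\tilde f\in C^1[0,1]$ and a finite union $E$ of $m$-adic intervals such that:
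\begin{enumerate}
\item $|\log\av{\tilde f}J-\log\av fJ|\le\eps$ for every interval $J$ with $|J|\ge\eps$;
\item $\int_{[0,1)\setminus E}\tilde f\le\eps$, while $\nu(E)\le\eps$ for every $\nu\in\cM(m,K)$;
\item for every base $n$ and every $n$-adic interval $I$,
\[
\Delta_n(\tilde f,I)-\Delta_n(f,I)\le
\begin{cases}
(C_1/D)\min\big(1,m^{(3N+3)G}|I|\big)&\text{if }n\in F,\\
3\log(30K)&\text{if }n\le m^G,\\
2N\log(30K)&\text{for all }n.
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=4K+1$, $\delta=e^{-C_0D}$ and $\sigma=m^{-G}$. Note that $\delta\le1/D$ and $\sigma\le m^{-N}$. If $D$ is large, then $D\ge2\kappa M$, and for all $G\ge N$ we have
\begin{equation}\label{large}
56MN\sigma\le\min(\eps,\delta),\qquad
\max\big(\max F,\ \sup|f'/f|,\ 2Me^Dm^{1/\delta}\big)\le\sigma^{-1}.
\end{equation}

For $1\le i\le N$, apply Proposition \ref{layer} with $l_0=(3i+1)G$ to obtain $l_i,\cQ_i,g_i$. Note that $l_i\le(3i+1)G+1/\delta\le(3i+2)G$. Define
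\[
w_0=f,\qquad w_i=1+Mg_i,\qquad W_i=w_0w_1\cdots w_i,\qquad\tilde f=W_N.
\]
Then $1/2\le w_i\le3M$ for $i\ge1$. By \eqref{large}, for $0\le i\le N$,
\begin{equation}\label{lip}
|(\log w_i)'|\le\sigma^{-3i-2},\qquad|(\log W_i)'|\le2\sigma^{-3i-2}.
\end{equation}
Also $|g_i|\le2$, and $g_i$ has integral zero on each $m$-adic interval of length $\sigma^{3i+1}$. So $|\int_Jg_i|\le4\sigma^{3i+1}$ for every interval $J$, and for $i\ge1$ we get
\begin{equation}\label{mean}
|\log\av{w_i}J|\le8M\sigma\qquad\text{if }|J|\ge\sigma^{3i}.
\end{equation}

\emph{Step 1: averages almost factor.} We claim that for $i\ge1$ and every interval $J$,
\begin{equation}\label{onestep}
\big|\log\av{W_i}J-\log\av{W_{i-1}}J-\log\av{w_i}J\big|\le20M\sigma.
\end{equation}
Suppose first that $|J|\le2\sigma^{3i}$. By \eqref{lip}, $\log W_{i-1}$ varies by at most $4\sigma$ on $J$. Both $\av{W_i}J/\av{w_i}J$ and $\av{W_{i-1}}J$ are weighted means of $W_{i-1}$ over $J$, so the left side of \eqref{onestep} is at most $4\sigma$.

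A longer $J$ can be cut into pieces with lengths in $[\sigma^{3i},2\sigma^{3i}]$. On each piece, the integrals of $W_i$ and $W_{i-1}$ agree up to a factor $e^{4\sigma+8M\sigma}$, by the first case and \eqref{mean}. The same then holds on $J$, and one more use of \eqref{mean} proves \eqref{onestep}.

Summing over $i$, we obtain
\begin{equation}\label{factor}
\Big|\log\av{\tilde f}J-\log\av fJ-\sum_{i=1}^N\log\av{w_i}J\Big|\le20MN\sigma.
\end{equation}
If $|J|\ge\eps$, then $|J|\ge\sigma^3$. So (1) follows from \eqref{factor}, \eqref{mean} and \eqref{large}.

\emph{Step 2: siblings.} Let $I$ be $n$-adic. By \eqref{factor},
\begin{equation}\label{sum}
\Delta_n(\tilde f,I)-\Delta_n(f,I)\le\sum_{i=1}^N\Delta_n(w_i,I)+40MN\sigma.
\end{equation}
We always have $\Delta_n(w_i,I)\le\log(6M)\le\log(30K)$, which gives the third bound in (3).

If $|I|\ge n\sigma^{3i}$, then $\Delta_n(w_i,I)\le16M\sigma$ by \eqref{mean}. If $|I|\le\sigma^{3i+3}$, then $\Delta_n(w_i,I)\le\sigma$ by \eqref{lip}. When $n\le m^G$, any other index $i$ satisfies $\sigma^{3i+3}<|I|<\sigma^{3i-1}$, and there are at most two such indices. So \eqref{sum} and \eqref{large} give
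\[
\Delta_n(\tilde f,I)-\Delta_n(f,I)\le2\max_{1\le i\le N}\Delta_n(w_i,I)+1/D\qquad(n\le m^G).
\]
This implies the second bound in (3).

Now let $n\in F$, so that $n\le m^G$. Lemma \ref{adapted}, \eqref{child} and the bound $w_i\ge1/2$ give $\Delta_n(w_i,I)\le8\kappa Mn/D$. So the last display is at most $C_1/D$, where $C_1=16\kappa M\max F+1$. The left side is also at most the oscillation of $\log(\tilde f/f)$ on $I$. By \eqref{lip}, this is at most
\[
2\sigma^{-3N-2}|I|\le D^{-1}\sigma^{-3N-3}|I|.
\]
This proves the first bound in (3).

\emph{Step 3: the set $E$.} Let $B_i$ be the union of the first children of the members of $\cQ_i$, and $A_i$ the union of the second children. Put
\[
z_i=1+\frac1{2K}\mathbf 1_{A_i}-\frac12\mathbf 1_{B_i},\qquad Z_0=1,\qquad Z_i=z_1\cdots z_i,\qquad E=\{Z_N\ge1/\eps\}.
\]
Let $P$ be an $m$-adic interval of length $\sigma^{3i+1}$. Then $Z_{i-1}$ is constant on $P$. If $\nu\in\cM(m,K)$, then $\nu(A_i\cap P)\le K\nu(B_i\cap P)$, so $\int_Pz_i\,d\nu\le\nu(P)$. Thus $(Z_i)$ is a positive supermartingale for every such $\nu$. In particular $\int Z_N\,d\nu\le1$, and so $\nu(E)\le\eps$.

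On the other hand, $w_i$ has mean $1$ on $P$, equals $1$ on $B_i$, and has mean $1+M=2(2K+1)$ on $A_i\cap P$. Since $|B_i\cap P|=|A_i\cap P|\ge\delta|P|$, we get
\[
\int_P\frac{w_i}{z_i}=|P|+|B_i\cap P|-\frac{1+M}{2K+1}\,|A_i\cap P|\le(1-\delta)|P|.
\]
The function $W_{i-1}/Z_{i-1}$ varies on $P$ by a factor of at most $e^{4\sigma}\le e^{\delta/2}$. Summing over $P$ gives
\[
\int_0^1\frac{W_i}{Z_i}\le e^{-\delta/2}\int_0^1\frac{W_{i-1}}{Z_{i-1}}.
\]
Consequently
\[
\int_{[0,1)\setminus E}\tilde f\le\frac1\eps\int_0^1\frac{W_N}{Z_N}\le\frac{e^{-N\delta/2}}\eps\int_0^1f .
\]
Since $N\delta\ge e^{C_0D}$, this is at most $\eps$ when $D$ is large. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{main} and the examples in Theorem \ref{thresholds}(3)}\label{limit}
Both measures come from the same iteration. Start with $f_0=1$. At step $k\ge1$, apply Proposition \ref{stage} to $f=f_{k-1}$ with $K=k$, $F=F_k$, $m=m_k$ and $\eps=\eps_k$, and call the output $f_k,E_k$. The data are chosen as follows.
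\begin{itemize}
\item $F_k$ is a nonempty finite subset of $S$ that contains $S\cap[2,k]$.
\item If there are bases independent of every member of $S$, the sequence $(m_k)$ runs through these bases and takes each of them infinitely often. Otherwise $m_k$ is a prime larger than $\max F_k$.
\item $\eps_k\le2^{-k}$, and for each $j<k$ the complement of $E_j$ is a disjoint union of intervals of length at least $\eps_k$.
\end{itemize}
The remaining choices depend on the theorem.

\emph{Parameters for Theorem \ref{main}.} Put $\lambda_n=\log\Lambda_n>0$. Include in $F_k$ the finitely many $n\in S$ with $2^{-k}\lambda_n<3\log(30k)$. Take $D$ so large that $C_1/D\le2^{-k}\lambda_n$ for all $n\in F_k$. This fixes $N$. Then take $G\ge N$ so large that $2N\log(30k)\le2^{-k}\lambda_n$ for all $n>m_k^G$. For each $n\in S$, one of the three bounds in Proposition \ref{stage}(3) shows that step $k$ increases $\Delta_n$ by at most $2^{-k}\lambda_n$. Hence
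\begin{equation}\label{boundA}
\Delta_n(f_k,I)\le\log\Lambda_n\qquad(n\in S,\ k\ge0).
\end{equation}

\emph{Parameters for Theorem \ref{thresholds}(3).} Suppose that $\limsup_{t\to0}\omega(t)\log\log(1/t)=\infty$. Take $G=N$. Then $m_k^{(3N+3)G}\le\exp(\exp(C_2D))$, with $C_2$ depending only on $F_k$ and $m_k$. Choose $D$ so that $t=\exp(-\exp(C_2D))$ satisfies
\[
\omega(t)\log\log(1/t)\ge2^kC_1C_2 .
\]
Arbitrarily large $D$ qualify. By \eqref{gauge}, for $n\in F_k$ step $k$ increases $\Delta_n(\cdot,I)$ by at most
\[
\frac{C_1}D\min(1,|I|/t)\le\frac{C_1}{D\,\omega(t)}\,\omega(|I|)\le2^{-k}\omega(|I|).
\]
A given $n\in S$ belongs to $F_k$ for all $k\ge n$. Since $\log f_n$ is Lipschitz, we have $\Delta_n(f_n,I)=O_n(|I|)=O_n(\omega(|I|))$. Hence there are constants $C'_n$ with
\begin{equation}\label{boundB}
\Delta_n(f_k,I)\le C'_n\,\omega(|I|)\qquad(n\in S,\ k\ge n).
\end{equation}

\emph{The limit.} By Proposition \ref{stage}(1), the integrals $\int_Jf_k$ converge to a positive limit for every interval $J$, and $e^{-1}\le\int_0^1f_k\le e$. Let $h(x)=\lim_k\int_0^xf_k$. Fix $n\in S$. By \eqref{child} together with \eqref{boundA} or \eqref{boundB}, the largest integral of $f_k$ over a member of $\cD_l(n)$ tends to $0$ as $l\to\infty$, uniformly in $k$. So $h$ is continuous, and there is a probability measure $\mu$ with
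\[
\mu(J)=\frac1{h(1)}\lim_{k\to\infty}\int_Jf_k
\]
for every interval $J$. The bounds \eqref{boundA} and \eqref{boundB} pass to the limit. So $\mu$ satisfies Theorem \ref{main}(1) in the first case, and belongs to $\cB(S,\omega)$ in the second.

Let $E=\bigcup_j\bigcap_{k\ge j}E_k$. By Proposition \ref{stage}(1), (2) and the choice of the later numbers $\eps_j$, we have $\mu([0,1)\setminus E_k)\le e^2\eps_k$. The Borel--Cantelli lemma gives $\mu(E)=1$.

If $\nu$ is doubling, then $\nu\in\cM(m_k,k)$ for all large $k$. If $\nu$ is $m$-adic doubling for a base $m$ independent of every member of $S$, then $\nu\in\cM(m_k,k)$ for infinitely many $k$. In both cases Fatou's lemma gives
\[
\nu(E)\le\liminf_{k\to\infty}\nu(E_k)=0.
\]
This proves Theorem \ref{main}, whose first statement is the case where $S$ consists of all bases. It also proves the last sentence of Theorem \ref{thresholds}(3), and hence the ``only if'' part. \qed

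\begin{rmk}\label{necessary}
The hypotheses of Theorem \ref{main} are necessary. An $n$-adic constant equal to $1$ forces Lebesgue measure. If the $n$-adic constants of $\mu$ are at most $K$ for infinitely many $n$, then for these $n$ each member of $\cD_1(n)$ has mass between $1/(Kn)$ and $K/n$. So $\mu$ is comparable to Lebesgue measure, as observed in \cite{APRY}. Finally, dependent bases have the same doubling measures. Indeed, $n$-adic doubling implies $n^a$-adic doubling by \eqref{chain}. Conversely, two $n$-adic siblings are unions of equally many children of a single $n^a$-adic interval.
\end{rmk}

\begin{rmk}
Theorem \ref{main} also holds on $\TT$, and on $\RR$ with the periodic extension of $\mu$ and the set $E+\ZZ$. Moreover, the measures $s\mu+(1-s)\,dx$ with $0<s\le1$ obey the same $n$-adic bounds and charge $E$. They form an uncountable family of non-doubling examples.
\end{rmk}

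\subsection{The obstacle at the rate $1/\log\log$}
It remains to prove the ``if'' part of Theorem \ref{thresholds}(3), for which one base is enough. Near its $l$-th digit, a typical point only has runs of length $O(\log l)$. If each generation changes the density by a factor $1+O(1/\log l)$, such runs are too short to create a large imbalance.

\begin{prop}\label{equivalent}
Suppose that $\Delta_n(\mu,I)\le C/\log(l+2)$ for all $l\ge0$ and all $I\in\cD_l(n)$. Then $\mu$ is equivalent to a doubling measure.
\end{prop}

\begin{proof}
By \eqref{child}, there is $\beta\in[1/2,1)$ such that every child has at most $\beta$ times the $\mu$-mass of its parent. Put $L=2/\log(1/\beta)$. Identify $I\in\cD_l(n)$ with its string of $l$ digits. Call $I$ \emph{frozen} if this string ends with at least $L\log(l+2)$ digits that are all $0$ or all $n-1$.

Define $\nu$ by dividing the mass of each frozen interval equally among its children, and the mass of every other interval in the same proportions as $\mu$. Again every child has at most $\beta$ times the mass of its parent, so this defines a measure without atoms.

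For both $\mu$ and $\nu$, the frozen intervals of level $l$ have total mass at most $2\beta^{L\log(l+2)}=2(l+2)^{-2}$. Let $X_j$ be the set of points that lie in no frozen interval of level at least $j$. By the Borel--Cantelli lemma, both measures are carried by $\bigcup_jX_j$. Let $P\in\cD_j(n)$. Then $\mu/\mu(P)$ and $\nu/\nu(P)$ agree on every $n$-adic subinterval of $P$ that lies in no frozen interval of level at least $j$. For $n$-adic $I\subseteq P$, the set $I\cap X_j$ is a decreasing intersection of finite unions of such subintervals. So the restrictions of $\mu$ and $\nu$ to $P\cap X_j$ are proportional. Therefore $\mu$ and $\nu$ are equivalent.

Now let $J,J'\in\cD_l(n)$ be adjacent, and let their smallest common ancestor have level $j$. For $j<i<l$, the ancestor of $J$ or $J'$ of level $i$ ends with $r=i-j-1$ digits that are all $0$ or all $n-1$. If it is not frozen, then
\[
r<L\log(i+2)\le L\log(j+2)+L\log(r+2),
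\]
which forces $r=O(\log(j+2))$. Apply \eqref{chain} to $\nu$, from $J$ and from $J'$ up to the common ancestor. Frozen intervals contribute nothing. So there are $O(\log(j+2))$ nonzero terms, each at most $C/\log(j+2)$. Thus $\nu(J)/\nu(J')$ is bounded above and below, uniformly in $J$ and $J'$.

Finally, let $I,I'$ be any adjacent intervals of equal length, and let $l$ be least with $n^{-l}\le|I|/2$. Each of $I,I'$ contains a member of $\cD_l(n)$, and $I\cup I'$ is covered by at most $4n+2$ consecutive members. Hence $\nu$ is doubling.
\end{proof}

If $\omega(t)=O(1/\log\log(1/t))$, then every $\mu\in\cB(S,\omega)$ satisfies the hypothesis of Proposition \ref{equivalent} for any $n\in S$. This completes the proof of Theorem \ref{thresholds}.

\subsection{Consequences for the Hasse principle}
In the analogy of \cite{AH} and \cite{ABMPZ}, the $n$-adic conditions are the local conditions and doubling is the global one. Take $S$ to be the set of all bases, or of all primes. Theorem \ref{thresholds} then divides the gauges into three ranges. Up to $1/\log(1/t)$ the local-to-global principle is true, and the bases $2$ and $3$ already suffice. Beyond this, and up to $1/\log\log(1/t)$, the principle is false but can always be repaired by a change of density. For all other gauges it fails even at the level of null sets.

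\section{Applications}\label{applications}

We now define the classes in Theorem \ref{app}, all on $[0,1)$.

\begin{defn}
An integrable function $f$ belongs to $BMO$ if $\MO(f,I)$ is bounded over all intervals $I$. It belongs to $BMO_{n,\omega}$ if $\MO(f,I)/\omega(|I|)$ is bounded over all $n$-adic intervals $I$. For $\omega\equiv1$ this is the usual class $BMO_n$.
\end{defn}

\begin{defn}
Let $1<p,r<\infty$. A positive integrable function $w$ belongs to $A_p^n$ if $\av wI\av{w^{-1/(p-1)}}I^{p-1}$ is bounded over $n$-adic intervals $I$. It belongs to $RH_r^n$ if $w\,dx$ is $n$-adic doubling and $\av{w^r}I^{1/r}/\av wI$ is bounded over $n$-adic intervals $I$.
\end{defn}

We use the standard $n$-adic form of the John--Nirenberg inequality \cite{JN}: if $f\in BMO_n$ and $0<s<\infty$, then $\av{|f-\av fI|^s}I$ is bounded over $n$-adic intervals $I$.

\begin{proof}[Proof of Theorem \ref{app}]
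(1) Let $\mu_j$ and $E^{(j)}$ be given by Theorem \ref{main} for the set $S_j$, and put $E=\bigcup_jE^{(j)}$. This set is thin. If each member of $T$ is dependent on a member of $S_j$, then $\mu_j$ is $n$-adic doubling for all $n\in T$ by Remark \ref{necessary}, and $\mu_j(E)=1$. If there is no such $j$, then for every $j$ some $m\in T$ is independent of all members of $S_j$. So a measure that is $n$-adic doubling for all $n\in T$ vanishes on every $E^{(j)}$.

(2) Suppose that the condition on $\omega$ holds, and let $f\in\bigcap_{n\in S}BMO_{n,\omega}$. Given an interval $I$, take $n$ and $P$ from Lemma \ref{cover}, and let $l$ be least with $n^{-l}\le|I|/4$. Let $J\in\cD_l(n)$ lie in $P$. Summing \eqref{child} over the ancestors of $J$ in $P$ gives $|\av fJ-\av fP|=O(1)$, and hence $\av{|f-\av fP|}J=O(1)$. At most $4n+2$ such intervals $J$ cover $I$, so $\av{|f-\av fP|}I=O(1)$. Thus $f\in BMO$.

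If the condition fails, the function $w$ of Proposition \ref{weight} lies in $BMO_{n,\omega}$ for all $n\in S$. It is not in $BMO$, because $\MO(w,A_k\cup B_k)\ge\frac12(\av w{A_k}-1)\to\infty$.

(3) Take the same $w$. We have seen that the normalization of $w\,dx$ lies in $\cB(S,\omega)$ and is not doubling. Since $w\ge1/2$,
\[
\max\Big(\frac w{\av wI},\frac{\av wI}w\Big)\le1+2\,|w-\av wI|.
\]
For $n\in S$ we have $w\in BMO_n$. By the John--Nirenberg inequality, every positive power of the left side has bounded averages over $n$-adic intervals $I$. The powers $r$ and $1/(p-1)$ give $w\in RH_r^n$ and $w\in A_p^n$.
\end{proof}

\begin{rmk}
Take $S_j=\{j+1\}$ in Theorem \ref{app}(1). The resulting set carries an $n$-adic doubling measure for each single base $n$. Yet it is null for every measure that is doubling in two independent bases.
\end{rmk}

\section{Appendix: A quantitative form of Kronecker's theorem}

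The following lemma was used in Proposition \ref{layer}. Statements of this type are classical, and the use of Fej\'er kernels goes back to Bohr and Jessen \cite{BJ}. We include a proof because we need polynomial dependence on $\theta$.

\begin{lemma}\label{kronecker}
Let $0<\theta\le1/2$ and $H=\lceil k/\theta^2\rceil$. Let $P$ be an interval, and let $q_1,\dots,q_k$ be real numbers such that
\[
\Big|\sum_{i=1}^kc_iq_i\Big|\ge\frac{4(2H+1)^k}{|P|}
\]
for every nonzero $c\in\ZZ^k$ with $\max_i|c_i|\le H$. Then for all real $\gamma_1,\dots,\gamma_k$,
\[
\big|\{y\in P:\|q_iy-\gamma_i\|<\theta\text{ for all }i\}\big|\ge\frac{|P|}{2H^k}.
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel $\Phi(u)=H^{-1}(\sin\pi Hu/\sin\pi u)^2$ has degree $H-1$ and mean $1$, and satisfies $0\le\Phi\le H$. Also $\Phi(u)\sin^2\pi u$ has mean $1/(2H)$. On $\TT^k$ define
\[
\Psi(u)=\Big(1-\frac1{4\theta^2}\sum_{i=1}^k\sin^2\pi u_i\Big)\prod_{i=1}^k\Phi(u_i).
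\]
This trigonometric polynomial has degree at most $H$ in each variable, and $\Psi\le H^k$. Since $\sin\pi\theta\ge2\theta$, we have $\Psi(u)\le0$ whenever some $\|u_i\|\ge\theta$. Since $k/(8H\theta^2)\le1/8$, the mean of $\Psi$ is at least $7/8$, and the mean of $|\Psi|$ is at most $9/8$. In particular, all Fourier coefficients of $\Psi$ are at most $9/8$ in absolute value.

The mean of $e^{2\pi i\xi y}$ over $P$ is at most $1/(\pi|\xi||P|)$ in absolute value. So the mean of $\Psi(q_1y-\gamma_1,\dots,q_ky-\gamma_k)$ over $P$ is at least
\[
\frac78-\frac98\cdot\frac1{4\pi}>\frac12 .
\]
This function is at most $H^k$ on the set in the statement, and at most $0$ on the rest of $P$. The lemma follows.
\end{proof}

\end{document}
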